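# Forward charm production in $pp$ collisions and the extrinsic charm at large $x$ to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excess of forward $D$ mesons measures the intrinsic charm of the proton only after the perturbative charm has been subtracted. The part that valence quarks generate at the charm threshold has the same power $(1-x)^5$ as the usual intrinsic distribution. It is enhanced by double logarithms and is known only to three loops. Using the expansion by regions, we sum its two highest towers of logarithms to all orders in closed form, and we give their four- and five-loop terms. We also show that the perturbative $c-\bar c$ asymmetry has no double logarithms at any order.

## 1. Intrinsic and extrinsic charm in the proton

Heavy-flavour hadrons produced at forward rapidities at the LHC probe the parton distribution functions (PDFs) of one proton at large momentum fraction $x$. The charm PDF has two sources there. The *extrinsic* charm comes from QCD radiation, while the *intrinsic* charm (IC) belongs to the bound state. For a Fock state $|uudc\bar c\rangle$ of probability $w$, Brodsky, Hoyer, Peterson and Sakai [1] obtained

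$$c_{\rm in}(x)=600\,w\,x^2\left[(1-x)(1+10x+x^2)+6x(1+x)\ln x\right]\simeq 60\,w\,(1-x)^5,\quad x\to1. \tag{1}$$

Lykasov, Grinyuk and Bednyakov [2] compared forward $D$-meson spectra with and without this component. For $w=3.5\%$ they found an enhancement by a factor of about 2 at $\sqrt s=7$ TeV and $\eta=4.5$. Their calculation is of leading order, and their extrinsic charm vanishes at the scale $\mu=m$, the charm mass. LHCb has since measured forward $Z+c$ production [3]. The NNPDF collaboration reported evidence for IC [4], whereas the CT group found the data not yet decisive [5].

Starting at two loops, the extrinsic charm does not vanish at $\mu=m$. We use Mellin moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$, the $\overline{\rm MS}$ scheme and the pole mass. Let $\Sigma$ be the light-quark singlet and $c^+=c+\bar c$. Without IC, the four-flavour PDFs $(\Sigma,g,c^+)$ follow from the three-flavour ones through a $3\times2$ matrix $A$ of massive operator matrix elements [6]. Let $A_\ell$ be its light $2\times2$ block. In terms of four-flavour PDFs at $\mu=m$ we then have

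$$c^+=R_q\,\Sigma+R_g\,g+c^+_{\rm in},\qquad (R_q,R_g)=(A_{cq},A_{cg})\,A_\ell^{-1}. \tag{2}$$

A determination of IC such as [4] is a subtraction of the first two terms. Through three loops $R_q$ equals the pure-singlet matrix element $A_{Qq}^{\rm PS}$ of [7]. Three loops is the highest order at which $A$ is known [8].

At large $N$ one has $R_q\sim N^{-2}$, up to logarithms. Valence quarks with $\Sigma\sim(1-x)^3$ therefore produce charm with exactly the power of Eq. (1). Each further loop can bring two powers of $\ln N$, so no fixed order settles the comparison at the endpoint.

Such logarithms have been summed for massless quantities of order $1/N$, which involve one soft quark. Vogt [9] found the leading tower of the off-diagonal splitting functions, and Almasy, Soar and Vogt [10] obtained the next two. Beneke et al. [11,12] derived the leading tower from momentum regions. At order $1/N^2$, Soar et al. [13] predicted four-loop terms of the massless pure-singlet splitting function from the single-logarithmic behaviour of physical evolution kernels.

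We take from these works the idea of combining regions with the cancellation of poles, and the use of physical kernels. We apply them to $R_q$, which involves two soft quarks and a mass. We know of no earlier all-order result for its large-$x$ logarithms.

## 2. Extrinsic charm at large $x$

We work in $4-2\epsilon$ dimensions with $n_f=4$, and write

$$a=\frac{\alpha_s(m)}{4\pi},\quad \Delta=C_A-C_F,\quad \beta_0=\tfrac{11}{3}C_A-\tfrac43T_Fn_f,\quad L=\ln N+\gamma_E,\quad \lambda=\frac{1-e^{-\epsilon L}}{\epsilon}.$$

A superscript $(l)$ denotes the coefficient of $a^l$. The $j$-th tower of $R_q$ consists of the terms $a^lL^{2l-1-j}/N^2$.

**• Momentum regions**

Order the partons as $(q,g,c)$ and let $n_{ij}=|i-j|$. This is the number of additional final-state quarks needed to turn $j$ into $i$, and each of them costs a factor $1/N$. We keep only the power $N^{-n_{ij}}$ in each matrix element. The lower triangle of a matrix product then depends only on the lower triangles of the factors, so all square matrices may be taken lower triangular.

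We say that a series has *two-scale form* if its $l$-loop entry $ij$ is $N^{-n_{ij}}$ times a polynomial in $\lambda$ of degree at most $l-n_{ij}$. The coefficients may have poles in $\epsilon$. Products, inverses and $a\partial_a$ preserve this form. The expansion by regions [14] gives it for two quantities.

The first is the matrix $F$ of unfactorized massless structure functions, normalized to their Born terms. Its rows correspond to a photon coupled to the light flavours, a scalar coupled to gluons, and a photon coupled to a massless $c$. Both photons attach to the same quark line.

The regions of $F$ have virtualities $Q^2$ and $Q^2/N$ [10,11]. At least $n_{ij}$ loops are phase-space integrals, which belong to the second region. At $\mu^2=Q^2e^{-L}$, each of the at most $l-n_{ij}$ hard loops gives a factor $e^{-\epsilon L}=1-\epsilon\lambda$. Hence $F$ has two-scale form.

The second quantity is the ratio $(\hat R_q,\hat R_g)=(\hat A_{cq},\hat A_{cg})\hat A_\ell^{-1}$ of unrenormalized massive matrix elements. For an incoming parton of momentum $p$, every final-state parton has $k^+\lesssim p^+/N$. The relevant scalings of $(k^+,k^-,k_T)$ are

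$$\text{soft: }\left(\frac{p^+}{N},\frac{Nm^2}{p^+},m\right),\qquad \text{hard-collinear: }\left(p^+,\frac{Nm^2}{p^+},\sqrt N\,m\right).$$

These are the modes of the PDF near $x=1$ found in [12], with $m$ in place of $\Lambda_{\rm QCD}$. At $\mu=m$ a soft loop gives no $N$ dependence, and a hard-collinear loop gives $e^{-\epsilon L}$. At least $n_{ij}$ loops are soft phase-space integrals.

Modes with $k^-\sim m^2/p^+$ are scaleless unless they contain a charm line. The charm line through the operator cannot enter them at leading power. It would join that subgraph to the rest by additional collinear fields, each of which costs $N^{-1/2}$.

Closed charm loops do enter these modes. Like the PDF in deep inelastic scattering, they factorize into a $2\times2$ matrix acting on the incoming parton [11]. This matrix also absorbs the rapidity logarithms of the massive loops [15]. It multiplies $\hat A$ from the right and cancels in $\hat R$. Hence $\hat R$ has two-scale form.

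These two statements are the physical input of this paper. As in [10–12], they assume that the list of regions is complete, which we do not prove from first principles. The rest of the derivation is algebraic.

**• Cancellation of the poles**

Suppose that a polynomial in $\lambda$ is finite as $\epsilon\to0$ for every $L$. Then its coefficients are regular in $\epsilon$. Indeed, they are recovered from its values at several $L$ by inverting a Vandermonde matrix, which stays invertible because $\lambda\to L$.

Mass factorization reads $F=CZ$, with $C$ regular and

$$\mathcal DZ=PZ,\qquad \mathcal D=-(\epsilon a+\beta_0a^2+\dots)\,\partial_a ,$$

where $P$ is the matrix of splitting functions. The kernel $K=(\mathcal DF)F^{-1}$ has two-scale form and satisfies

$$\mathcal DC=KC-CP. \tag{3}$$

It is therefore finite, and its coefficients are regular.

We may multiply $F$ and $C$ from the left by any regular matrix $1+a^lT$ of two-scale form. This changes $K^{(l)}$ by $-l\epsilon T$ and leaves the lower orders alone. Proceeding order by order, we make all coefficients in $K$ independent of $\epsilon$.

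At order $a^l$, Eq. (3) reads $-l\epsilon\,C^{(l)}=K^{(l)}-P^{(l)}+\text{lower orders}$. Setting $\epsilon=0$ relates $K^{(l)}$ to $P^{(l)}$, and the remainder determines $C^{(l)}$.

The massive matrix elements are renormalized by $Z\hat A=AZ_{3}$, where $Z_3$ is the three-flavour transition matrix [6]. The row vectors $\rho=(-R_q,-R_g,1)$ and $\hat\rho=(-\hat R_q,-\hat R_g,1)$ span the left null spaces of $A$ and $\hat A$. It follows that $\rho Z=Z_{cc}\hat\rho$, and so

$$F_{cc}\,\hat\rho\,F^{-1}=C_{cc}\,\rho\,C^{-1}\equiv(-W_q,-W_g,1). \tag{4}$$

The left side has two-scale form and the middle expression is finite. Thus $W_q^{(l)}$ has at most $l-2$ powers of $L$, and $W_g^{(l)}$ at most $l-1$. All double logarithms of the massive problem come from the massless matrix $C$.

Using $C_{qq}=C_{cc}$, define $E=C_{gg}/C_{cc}$, $X=C_{cg}/C_{cc}$, $Y=C_{gq}/C_{gg}$ and $V=C_{cq}/C_{cc}$. Equation (4) gives

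$$R_q=-V+W_q+W_gEY,\qquad R_g=-X+W_gE, \tag{5}$$

and Eq. (3) becomes

$$\begin{aligned}
\mathcal D\ln C_{ii}&=K_{ii}-P_{ii},\\
\mathcal DX&=K_{cg}E-P_{cg}+(P_{cc}-P_{gg})X,\\
\mathcal DY&=K_{gq}/E-P_{gq}-(P_{cc}-P_{gg})Y,\\
\mathcal DV&=K_{cq}-P_{cq}+K_{cg}EY-XP_{gq}.
\end{aligned}\tag{6}$$

Assign the weights $-2,\,1,\,-1$ to $a,\,L,\,\epsilon$. The $l$-loop terms of $K$ and $W$ have weight at most $-l-n_{ij}$. The division by $\epsilon$ in the recursion raises the weight by one, so $C_{ij}$ has weight at most $-n_{ij}$. Consequently $K^{(l)}$ first affects the $l$-th tower, and $W^{(l)}$ the $(l+1)$-th.

*The $j$-th tower is therefore fixed to all orders by the $j$-loop splitting functions and the $(j-1)$-loop matching.*

Since $X^{(1)}=0$ and the one-loop matching vanishes at $\mu=m$, we have $W_g^{(1)}=0$ at $\epsilon=0$. For the first two towers this leaves $R_q=-V$ and $R_g=-X$.

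**• The two highest towers**

Introduce

$$y=4\Delta aL^2,\quad t=\epsilon L,\quad r=\frac1L,\quad b=\frac{\beta_0}{4\Delta},\quad d=\frac{3C_F-\beta_0}{4\Delta},\quad \kappa=2d-1,$$

and the functions $\nu(t)=(1-e^{-t})/t$ and $h(t)=(1-\nu)/t$. The one- and two-loop splitting functions [16] are, to the accuracy needed,

$$P_{ii}=a(-4C_iL+\gamma_i),\quad P_{cg}=\frac{4T_Fa}{N}\Big(1-\frac y2\Big),\quad P_{gq}=\frac{2C_Fa}{N}\Big(1+\frac y2+r\kappa y\Big).$$

Here $(C_i,\gamma_i)=(C_F,3C_F)$ for quarks and $(C_A,\beta_0)$ for gluons.

At order $a$, Eq. (6) gives $(\ln C_{ii})^{(1)}=-4C_iL^2h$ and $X^{(1)}=Y^{(1)}=0$. At order $a^2$ and $\epsilon=0$ it then fixes

$$K_{ii}=a(-4C_i\lambda+\gamma_i)+2C_i\beta_0a^2\lambda^2,\quad K_{cg}=\frac{4T_Fa}{N},\quad K_{gq}=\frac{2C_Fa}{N}(1+4\Delta\kappa a\lambda). \tag{7}$$

The constant $K_{cq}^{(2)}$ cancels against $P^{(2)}_{cq}$ and can be dropped. With the identity $\nu^2=4h(2t)-2h(t)$, the diagonal equations give

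$$\ln E=-yh(t)+rby^2\,\frac{h(t)-h(2t)}{t}.$$

We now rescale the unknowns:

$$X=\frac{T_F\,\phi}{\Delta NL},\qquad Y=-\frac{C_F\,\chi}{2\Delta NL},\qquad V=\frac{T_FC_F\,v}{2\Delta^2N^2L^2},$$

$$P_{cg}=\frac{4T_Fa}{N}\,p,\qquad P_{gq}=\frac{2C_Fa}{N}\,\bar p,\qquad P_{cq}=\frac{2T_FC_Fa}{\Delta N^2L}\,\Pi .$$

Subscripts 0 and 1 will denote the orders $r^0$ and $r^1$, and primes denote $\partial_y$. With $\partial=(t+rby)\partial_y$ and $\omega=1+rd$, Eq. (6) reads, through order $r$,

$$(\omega+\partial)\phi=p-E,\qquad(\omega-\partial)\chi=\bar p-\frac{1+r\kappa y\nu}{E},\qquad \partial v=E\chi+\phi\bar p+\Pi. \tag{8}$$

The functions $\phi,\chi,v$ are regular in $t$ and vanish at $y=0$. The functions $p,\bar p,\Pi$ do not depend on $t$.

The operators $\omega\pm\partial$ are invertible as power series in $t$ and $r$. Put

$$\phi=\phi_p-E\xi,\quad \chi=\chi_p-\psi/E,\qquad \phi_p=(\omega+\partial)^{-1}p,\quad \chi_p=(\omega-\partial)^{-1}\bar p .$$

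Since $\partial\ln E=\nu-1-rby\nu^2/2$, substitution shows that

$$\xi=\frac1\nu+r\left[\frac b2\Big(y-\frac t\nu\Big)-\frac d{\nu^2}\right],\qquad \psi=\frac1\nu+r\left[\Big(\kappa+\frac b2\Big)\Big(y+\frac t\nu\Big)-\frac d{\nu^2}\right].$$

For $f=\sum f_ny^n/n!$ define $\tilde f=\sum f_n(-t)^n$, which is the value of $(1+t\partial_y)^{-1}f$ at $y=0$. This transform turns $y\partial_y$ into $\theta=t\partial_t$, and $\int_0^y$ into multiplication by $-t$. The condition $\phi(0)=0$ becomes

$$\tilde p_0=\frac1\nu,\qquad \tilde p_1=(\theta+1)\Big(d+\frac b2\theta\Big)\frac1\nu-\frac{bt}{2\nu}-\frac d{\nu^2}.$$

The identity $\nu^{-2}=(1+t-\theta)\nu^{-1}$ reduces the second relation to

$$\tilde p_1=\Big[d(2\theta-t)+\frac b2(\theta^2+\theta-t)\Big]\tilde p_0 .$$

The condition $\chi(0)=0$ is the same with $y\to-y$ and $b\to-b$, plus an additional term $\kappa t/\nu$.

To invert the transform, let $B_n$ be the Bernoulli numbers and define

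$$B(y)=\sum_{n\ge0}\frac{B_ny^n}{(n!)^2}=1-\frac y2+\frac{y^2}{24}-\frac{y^4}{17280}+\dots,\qquad \bar B(y)=B(-y),$$

$$I=\int_0^yB,\qquad U_1=2yB'+I,\qquad U_2=y^2B''+U_1 .$$

Then

$$p_0=B,\quad \bar p_0=\bar B,\quad p_1=dU_1+\frac b2U_2,\quad \bar p_1(y)=\Big[dU_1-\frac b2U_2-\kappa I\Big](-y). \tag{9}$$

The function $B$ is the one found by Vogt [9]. The second tower of $P_{cg}$ and $P_{gq}$ was first obtained in [10].

It remains to integrate the last of Eqs. (8). The definitions give $E\chi_p-E\xi\bar p=\partial(E\xi\chi_p)$. Hence $\Theta=v-E\xi\chi_p$ obeys

$$(t+rby)\,\Theta'=\phi_p\,\bar p-\psi+\Pi, \tag{10}$$

where

$$\phi_p=B-tB'+t^2B''+r\Big[p_1-dB-byB'+t\big((2d+b)B'+2byB''-p_1'\big)\Big]+\dots$$

The terms of Eq. (10) without $r$ give

$$\Pi_0=1-B\bar B,\qquad \Theta_0'=(tB''-B')\bar B-\frac12-\frac t{12}+O(t^2).$$

The terms of order $r$ and $rt$ give

$$\Pi_1=\kappa y-d\,\Pi_0-p_1\bar B-B\bar p_1,\qquad \Theta_1'\big|_{t=0}=-J\bar B-B'\bar p_1+\frac{by}{12}+d-\kappa-\frac b2,$$

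with

$$J=d\,(2yB''+B)+\frac b2\,(y^2B'''+2yB''+B).$$

At $t=0$ we also have

$$E\xi=e^{-y/2}\Big[1+r\Big(\frac{by^2}6+\frac{by}2-d\Big)\Big],\qquad \chi_p=\bar B+r\,(\bar p_1-d\bar B+by\bar B').$$

Integrating from $v(0)=0$, we arrive at the main result:

$$\boxed{\;R_q=-\frac{T_FC_F}{2\Delta^2N^2L^2}\left[v_0(y)+\frac{v_1(y)}{L}+O(L^{-2})\right]\;} \tag{11}$$

order by order in $y$, where

$$v_0=e^{-y/2}\bar B-1-\frac y2-\int_0^yB'\bar B, \tag{12}$$

$$\begin{aligned}
v_1={}&e^{-y/2}\Big[\bar p_1+by\bar B'+\Big(\frac{by^2}{6}+\frac{by}{2}-2d\Big)\bar B\Big]+2d\\
&+\Big(d-\kappa-\frac b2\Big)y+\frac{by^2}{24}-\int_0^y\big(J\bar B+B'\bar p_1\big).
\end{aligned}\tag{13}$$

The gluon term of Eq. (2) is obtained along the way:

$$R_g=-\frac{T_F}{\Delta NL}\Big[B+r\,(p_1-dB-byB')-E\xi\Big]_{t=0}. \tag{14}$$

The expansions of Eqs. (12) and (13) begin as

$$v_0=\frac{y^3}{72}-\frac{y^4}{288}+\frac{19y^5}{86400}+\dots,\qquad v_1=\frac{\kappa y^3}{36}-\frac{by^4}{160}+\frac{100b-7d-46\kappa}{43200}\,y^5+\dots$$

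They give

$$\begin{aligned}
\frac{N^2R_q}{T_FC_F}={}&-a^3\Delta\Big[\frac49L^4+\frac89\kappa L^3\Big]+a^4\Delta\Big[\frac49\Delta L^6+\frac{\beta_0}{5}L^5\Big]\\
&-\frac{a^5\Delta^2}{675}\Big[76\Delta L^8+(398\beta_0-594C_F+368\Delta)L^7\Big]+\dots
\end{aligned}\tag{15}$$

The four- and five-loop terms are predictions.

The conventional matrix element is $A_{cq}=R_qA_{qq}+R_gA_{gq}$. With $A^{(2)}_{gq}\simeq\frac43C_FT_FL^2/N$ [6], its two highest four-loop logarithms are those of Eq. (15) with $\beta_0/5$ replaced by $\beta_0/5+16T_F/9$.

**• Comparison with fixed-order results**

None of the following results was used as input.

At two loops, Eqs. (11) and (14) give no logarithm in $R_q$, and $R_g^{(2)}=\frac43T_F\Delta L^3/N$ with no $L^2$ term. Both statements agree with [6].

Next, $\Pi=y^2/6+r\,[\kappa y^2/4+(5\kappa-b)y^3/72]+O(y^4)$. The four-loop splitting function $P_{\rm ps}=n_fP_{cq}$ therefore has no $L^5$ term. The coefficient of $L^4/N^2$ is

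$$\frac89\,n_fC_F\Delta^2(5\kappa-b)=-n_f\,\frac{13720-880\,n_f}{243}=-n_f\,(56.46091-3.621399\,n_f).$$

This is the coefficient of $(1-x)\ln^4(1-x)$ obtained in [13] and quoted in [17].

The massive three-loop results are published for the unrenormalized matrix element. To our accuracy Eq. (4) gives $\hat R_j=-F_{cj}/F_{cc}$. Iterating $\mathcal DF=KF$ with Eq. (7), we find the $\lambda$-dependent part

$$\hat R_q^{(3)}=-\frac{16\,T_FC_F\Delta}{3N^2}\,\lambda\left(\frac1{\epsilon^3}+\frac\kappa{\epsilon^2}\right). \tag{16}$$

To obtain $\hat A^{(3)}_{cq}$ we add $\hat R_g^{(1)}\hat A^{(2)}_{gq}$, where $\hat R_g^{(1)}\simeq4T_F/(N\epsilon)$ and $\hat A_{gq}^{(2)}\simeq\frac83C_FT_Fe^{\epsilon L}/(N\epsilon^2)$ [18]. The $\epsilon^0$ term is

$$\frac{T_FC_F}{N^2}\left[\frac29\Delta L^4+\Big(\frac{16}9T_F-\frac89\Delta\kappa\Big)L^3\right]. \tag{17}$$

For helicity PDFs the two-loop splitting functions [19] change only $\kappa$, to $\kappa=2d$. The $L^3$ coefficient is then $\frac{44}{27}C_A-\frac43C_F-\frac{16}{27}T_F(N_F-2)$, with $N_F=n_f-1$.

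We compared this case term by term with Eqs. (3.4) and (3.43) in the arXiv text of [20]. All six colour coefficients agree, including the one from the closed charm loop, up to one overall sign. We attribute this sign to the printed expression. Our sign is tied, through $\lambda$, to the poles of Eq. (16), whose leading logarithms agree with Eq. (2.3) of the same paper.

The analogous expansion of $\hat R_g^{(3)}$ in the bare coupling gives the term $\frac{32}{27}N_FT_F^2\Delta\ln^4(1-x)$. This agrees with [21], including the sign.

**• The charm–anticharm asymmetry**

A perturbative asymmetry $c-\bar c=R_s\sum_q(q-\bar q)$ first appears at three loops [22]. The argument above applies with the C-odd structure function $F_3$ in place of $F$. Two additional quarks are again needed, but there is no gluon row or column. Equations (5) and (6) reduce to

$$R_s=W_s-V_s,\qquad \mathcal DV_s=K_s-P_s,$$

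where $P_s$ is the C-odd sea splitting function for one flavour.

Now give $a$ the weight $-1$. Then $K_s$ and $W_s$ have weight at most $-2$, and the recursion gives weight at most $-1$ for $V_s$. Hence *$R_s^{(l)}$ contains at most $l-1$ powers of $L$, at every order*.

Write the leading terms of the splitting function as $N^2P_s=\pi_3a^3L+\pi_4a^4L^2+\dots$ The first step of the recursion is $N^2V_s^{(3)}=\pi_3L^2h/3$. The second step then gives

$$N^2R_s=-\frac{\pi_3}{6}\,a^3L^2-\Big(\frac{\pi_4}{4}-\frac{\beta_0\pi_3}{12}\Big)a^4L^3+\dots \tag{18}$$

Equation (16) of [22] gives $\pi_3=2(3-2\zeta_2)\,d_{abc}d^{abc}/N_c$. Our first term then reproduces the $\ln^2(1-x)$ coefficient in Eq. (35) of that paper, in both magnitude and sign.

## 3. The intrinsic charm signal at the LHC

At any order, the factorized spectrum of $D+\bar D$ mesons is linear in the PDFs of the forward proton:

$$E_D\frac{d\sigma}{d^3p}=\sum_i\int dx\,f_i(x,m)\,H_i(x;p_T,\eta).$$

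The functions $H_i$ contain the evolution, the hard scattering, the other proton and the fragmentation. By Eq. (2), the valence-induced charm and the IC multiply the same $H_c$. The former thus acts as a false IC signal. Its ratio to the true signal, moment by moment, is independent of everything in $H_c$.

Equation (1) has the moments

$$c^+_{\rm in}(N)=\frac{14400\,w}{(N+2)(N+3)^2(N+4)^2(N+5)}.$$

For $\Sigma\simeq\Sigma_0(1-x)^3$, the ratio at large $N$ is

$$\frac{R_q\Sigma}{c^+_{\rm in}}\simeq\frac{\Sigma_0}{2400\,w}\,N^2R_q . \tag{19}$$

A gluon that falls faster than $(1-x)^4$ gives a power-suppressed correction to this ratio.

Expressing $B_{2n}$ through $\zeta(2n)$, one has

$$B=1-\frac y2+S,\qquad S=4\sum_{k\ge1}\sin^2\frac{y}{4\pi k}.$$

Thus $0\le S\le y^2/24$ and $|S'|\le y/12$, and every higher derivative of $S$ is bounded. By Eqs. (12) and (13), $v_0$ and $v_1$ are entire functions bounded by polynomials for $y\ge0$. These two towers therefore sum to functions with no exponential enhancement.

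As an illustration, take $\alpha_s=0.35$ and $N=10$, so that $L=2.88$ and $y=1.54$. Then $v_0\simeq0.033$ and $v_1\simeq-0.24$, which gives $N^2R_q\simeq7\times10^{-4}$. The three-loop terms of the same towers give $4.4\times10^{-4}$, so the higher orders are comparable to the last known one.

For $\Sigma_0=3$ and $w=1\%$, their contribution to Eq. (19) is nevertheless only of order $10^{-4}$. This figure measures the two resummed towers alone. At such $N$ the lower towers and the power corrections matter, in particular the logarithm-free two-loop term. They should be added from the exact results [6,7].

## 4. Conclusion

The IC signal predicted in [2] is an excess over an extrinsic charm that vanishes at $\mu=m$. We have determined, to all orders in its two highest towers, the valence-induced term that this baseline omits and that shares the endpoint power of the signal. The result is given by Eqs. (11)–(13). It extends the three-loop matching to every loop order at this accuracy, with closed charm loops included.

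The summed logarithms change the three-loop logarithms appreciably, but they show no exponential growth. In our example they remain far below a one per cent IC. The perturbative background to a $c-\bar c$ asymmetry is only single-logarithmic.

The derivation relies on the momentum regions stated in Section 2. It applies to the charm PDF at large $x$, and so to the most forward part of the spectrum. We have not resummed the logarithms of the hard cross section or of the fragmentation functions.
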